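\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mz}{Marcinkiewicz-Zygmund}
\DeclareMathOperator{\Carl}{Carl}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
We characterize the Marcinkiewicz-Zygmund families and the uniform
interpolating families for polynomials in the Fock space on $\C$. The
conditions are a strict density inequality in the disc of area $n$ and
Carleson conditions outside it. In every dimension we find all radii at
which a sampling set can be cut off to give a Marcinkiewicz-Zygmund
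family, and we show that in the bulk every such family consists of
translated sections of one sampling set. This sharpens the theorems of
Gr\"ochenig and Ortega-Cerd\`a.
\end{abstract}

\title[Marcinkiewicz-Zygmund Families in Fock Space]{A Characterization
of Marcinkiewicz-Zygmund and Interpolating Families in Fock Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We determine which finite sets sample or interpolate the polynomials in
Fock space with constants independent of the degree. Let $\cF^2$ be the
space of entire functions on $\C^d$ with
\[
 \|f\|^2=\int_{\C^d}|f(z)|^2e^{-\pi|z|^2}\,dm(z)<\infty ,
\]
and let $\cP_n$ be the subspace of polynomials of degree at most $n$. On
the diagonal its reproducing kernel equals
$k_n(z)=\sum_{k=0}^n(\pi|z|^2)^k/k!$.

Finite sets $\Lambda_n\subseteq\C^d$ form a \emph{\mz\ family} if there
are $A,B>0$ such that, for large $n$,
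\begin{equation}\label{mz}
 A\|p\|^2\le\sum_{\lambda\in\Lambda_n}\frac{|p(\lambda)|^2}{k_n(\lambda)}
 \le B\|p\|^2,\qquad p\in\cP_n .
\end{equation}
If only the upper inequality is required, we speak of a \emph{Bessel
family}. A Bessel family is a \emph{uniform interpolating family} if there
is $M$ such that, for large $n$, any numbers
$(c_\lambda)_{\lambda\in\Lambda_n}$ are the values of some $p\in\cP_n$ with
$\|p\|^2\le M\sum|c_\lambda|^2/k_n(\lambda)$. This is the Riesz sequence
condition of \cite[Definition~6.1]{GOC}. We write $B(z,r)$ for closed
balls, $B_r=B(0,r)$, and
\[
 R_n=\sqrt{n/\pi}.
\]
The ball $B_{R_n}$ is called the bulk.

Gr\"ochenig and Ortega-Cerd\`a \cite{GOC} proved the following for $d=1$.
If $\Gamma$ is sampling for $\cF^2$, then the sets $\Gamma\cap B_{\rho_n}$
form a \mz\ family when $\pi\rho_n^2=n+\tau\sqrt n$ and $\tau$ is large. If
$\Gamma$ is interpolating, they form a uniform interpolating family when
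$\pi\rho_n^2=n-\sqrt n(\sqrt{2\log n}+\tau)$ and $\tau$ is large.
Conversely, weak limits of such families are sampling, respectively
interpolating. Our first result gives the exact range of radii in every
dimension.

\begin{tm}\label{t1}
Let $\Gamma\subseteq\C^d$, $\rho_n>0$, and $\Lambda_n=\Gamma\cap B_{\rho_n}$.

(i) $(\Lambda_n)$ is a \mz\ family if and only if $\Gamma$ is sampling for
$\cF^2$ and $\rho_n-R_n$ is bounded.

(ii) If $\Gamma$ is interpolating for $\cF^2$ and $\rho_n-R_n$ is bounded
above, then $(\Lambda_n)$ is a uniform interpolating family. For
relatively dense $\Gamma$ the condition on $\rho_n$ is necessary.
\end{tm}

Thus $\pi\rho_n^2=n+\tau\sqrt n$ works for both problems and for
\emph{every real} $\tau$. For sampling one may omit a layer of any fixed
width at the edge of the bulk, even though this layer carries almost all
the energy of $z_1^n$.

The converse also has an exact form. A \emph{bulk limit} of $(\Lambda_n)$
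is a weak limit of sets $\Lambda_{n_j}-z_j$ with $R_{n_j}-|z_j|\to\infty$
(see Section~2).

\begin{tm}\label{t2}
For a Bessel family $(\Lambda_n)$ in $\C^d$ the following are equivalent.

(a) $(\Lambda_n)$ is a \mz\ family.

(b) Every bulk limit of $(\Lambda_n)$ is sampling for $\cF^2$.

(c) There are a sampling set $\Gamma$ for $\cF^2$ and points $w_n$ such
that $\Lambda_n\cap B_{R_n}=(\Gamma-w_n)\cap B_{R_n}$ for large $n$.
\end{tm}

For $d=1$ we describe both kinds of families geometrically, with no
assumption on the location of the points. Inside the bulk we use the
density
\[
 D^-(\Lambda_\bullet)=\liminf_{r\to\infty}\ \liminf_{n\to\infty}\
 \inf_{B(z,r)\subseteq B_{R_n}}\frac{\#(\Lambda_n\cap B(z,r))}{\pi r^2}
\]
and the density $D^+(\Lambda_\bullet)$, defined with $\limsup$ and $\sup$.
The points outside are moved to the unit disc:
\[
 Z_n=\{R_n/\lambda:\lambda\in\Lambda_n,\ |\lambda|>R_n+1\}.
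\]
For a finite subset $Z$ of the unit disc put
\[
 \Carl(Z)=\sup_{|\xi|=1,\,h>0}\frac1h\sum_{\zeta\in Z\cap B(\xi,h)}(1-|\zeta|),
 \qquad
 \sep(Z)=\inf_{\zeta\ne\zeta'\in Z}\frac{|\zeta-\zeta'|}{1-|\zeta|}.
\]
All conditions on families are imposed for large $n$ only.

\begin{tm}\label{t3}
Finite sets $\Lambda_n\subseteq\C$ form a \mz\ family if and only if

(i) for some $K$, each unit disc contains at most $K$ points of
$\Lambda_n\cap B_{R_n+1}$, and $\Carl(Z_n)\le K$;

(ii) there are uniformly separated subsets $\Lambda_n'\subseteq\Lambda_n$
with $D^-(\Lambda'_\bullet)>1$.
\end{tm}

\begin{tm}\label{t4}
Finite sets $\Lambda_n\subseteq\C$ form a uniform interpolating family if
and only if

(i) the sets $\Lambda_n$ are uniformly separated;

(ii) $\Carl(Z_n)$ is bounded and $\sep(Z_n)$ is bounded away from $0$;

(iii) $D^+(\Lambda_\bullet)<1$.
\end{tm}

Theorems~\ref{t3} and~\ref{t4} are the polynomial counterparts of the
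theorems of Lyubarskii, Seip and Wallst\'en \cite{Lyu,Seip,SW}. Density
theorems for polynomials on the circle were obtained in \cite{OCS}, and
for sections of positive line bundles see \cite{LOC}. In those settings
there is no edge. For weighted polynomials in the plane, \cite{AOC,AR}
give necessary density conditions. They also show that Fekete sets and cold
Coulomb gases are sampling or interpolating once the degree is changed by a
factor close to $1$. Buckley, Marceca and Singer \cite{BMS} prove sampling
inequalities for $\cP_n$ on the zeros of the Gaussian entire function, with
slowly growing constants or with logarithmic oversampling. We know of no
earlier characterization of the families in \eqref{mz}.

The proof of Theorem~\ref{t1} applies the tail estimate of \cite{GOC} in a
Fock space with a slightly different parameter. This is allowed by the
stability theorems of \cite{AFK,GOR}. We pass between the two spaces by
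multiplying with auxiliary polynomials whose degree is proportional to
$n$. Such multipliers are familiar from \cite{AOC,LOC}. The additional
observation here is that lowering their degree by $O(\sqrt n)$ moves the
edge by any prescribed distance, at a bounded cost. Theorem~\ref{t2} uses
Beurling's method of weak limits in the form given in \cite{GOR}.
Theorem~\ref{t4} uses the singular weights of Berndtsson and
Ortega-Cerd\`a \cite{BOC} in the bulk, and we treat the remaining points by
reflecting them into the bulk.

\textbf{Outlook.} For $d\ge2$ we do not describe all Bessel families or
all uniform interpolating families, and we do not treat non-Gaussian
weights.

Section~2 lists the known results that we use, and Section~3 contains the
estimates for polynomials. Section~4 derives \mz\ inequalities from
sampling sets. Section~5 proves the converse and completes
Theorems~\ref{t1}(i), \ref{t2} and~\ref{t3}. Section~6 is devoted to
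interpolation, and Section~7 to two consequences.

\section{Fock spaces and their sampling sets}

For $\alpha>0$ and $S\subseteq\C^d$ put
\[
 E_\alpha(f;S)=(\alpha/\pi)^d\int_S|f|^2e^{-\alpha|z|^2}\,dm .
\]
Let $\cF_\alpha$ be the space of entire functions with finite norm
$\|f\|_\alpha^2=E_\alpha(f;\C^d)$, so that $\cF^2=\cF_\pi$. The monomials
$e^\alpha_\nu=(\alpha^{|\nu|}/\nu!)^{1/2}z^\nu$ are an orthonormal basis.
The orthogonal projection $\Pi_N$ onto $\cP_N$ is Taylor truncation. We
write $\cF^\infty$ for the entire functions with $|f|e^{-\pi|z|^2/2}$
bounded. Constants implied by $\lesssim$ and $\asymp$ never depend on $n$.

A set $\Gamma$ is \emph{sampling} for $\cF_\alpha$ if
$\sum_\Gamma|f(\gamma)|^2e^{-\alpha|\gamma|^2}\asymp\|f\|_\alpha^2$. It is
\emph{interpolating} if all data with
$\sum_\Gamma|c_\gamma|^2e^{-\alpha|\gamma|^2}<\infty$ are attained in
$\cF_\alpha$, and then this can be done with norm control. The shifts
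$f\mapsto e^{\alpha z\cdot\bar w-\alpha|w|^2/2}f(z-w)$ are unitary and
translate the function $|f|e^{-\alpha|z|^2/2}$ by $w$. Hence all translates
of $\Gamma$ have the same sampling bounds.

Shifting to the origin gives two standard facts. First,
$|f|e^{-\pi|z|^2/2}$ is Lipschitz with constant $C\|f\|$. Second, if each
unit ball contains at most $K$ points of $S$, then
\begin{equation}\label{sub}
 \sum_{\lambda\in S}|f(\lambda)|^2e^{-\alpha|\lambda|^2}
 \le C_\alpha K\,E_\alpha(f;S+B_1).
\end{equation}
Such a set $S$ is called relatively separated. Sampling sets are relatively
separated and relatively dense, and interpolating sets are separated
\cite[Section~2]{GOR}.

Sets $S_j$ converge \emph{weakly} to a closed set $S$ if, for all
$r,\eps>0$ and large $j$, we have $S\cap B_r\subseteq S_j+B_\eps$ and
$S_j\cap B_r\subseteq S+B_\eps$. A uniformly relatively separated sequence
has a subsequence converging to a relatively separated set.

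We use the following theorems. Items (B) and (C) are proved in \cite{GOR}
for Gabor systems, and are translated here by the Bargmann transform and a
dilation.

\smallskip
(A) \cite{Lyu,Seip,SW} Let $d=1$. A set is sampling for $\cF^2$ if and only
if it is relatively separated and has a separated subset of lower Beurling
density $D^->1$. It is interpolating if and only if it is separated and has
upper Beurling density $D^+<1$.

(B) \cite{AFK}, \cite[Theorem~1.1]{GOR} A set that is sampling
(interpolating) for $\cF^2$ is sampling (interpolating) for $\cF_\alpha$
whenever $\alpha$ is close enough to $\pi$.

(C) \cite[Theorem~5.1]{GOR} A relatively separated set is sampling for
$\cF^2$ if and only if every weak limit of its translates is a set of
uniqueness for $\cF^\infty$.

(D) \cite{Gar,SS} Let $Z$ be a finite subset of the unit disc and let $H^2$
be the Hardy space. Then
$\sum_Z(1-|\zeta|)|q(\zeta)|^2\le C\Carl(Z)\|q\|_{H^2}^2$. Let $M(Z)$ be the
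least constant such that any data $(b_\zeta)$ are attained by some $q$ with
$\|q\|_{H^2}^2\le M(Z)\sum(1-|\zeta|)|b_\zeta|^2$. Then $M(Z)$ is bounded in
terms of $\Carl(Z)$ and $1/\sep(Z)$, and both of these are bounded in terms
of $M(Z)$.

(E) \cite{Hor,Dem} Let $\Phi$ be subharmonic on $\C$ with
$\Delta\Phi\ge\omega$ in the sense of distributions, where $\omega>0$ is
continuous. Then $\bar\partial u=v$ has a solution with
$\int|u|^2e^{-\Phi}\le4\int|v|^2e^{-\Phi}/\omega$, provided the right side
is finite.

\section{Estimates from the incomplete Gamma function}

Let $X_a$ be a random variable with density $t^{a-1}e^{-t}/\Gamma(a)$ on
$(0,\infty)$. It has mean $a$ and variance $a$, and $\mathbb P(X_a\le x)$
decreases in $a$. If $f=\sum f_k$ is the expansion into homogeneous
polynomials and $\varphi\ge0$, then polar coordinates give
\begin{equation}\label{polar}
 (\alpha/\pi)^d\int\varphi(\alpha|z|^2)|f|^2e^{-\alpha|z|^2}\,dm
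 =\sum_k\|f_k\|_\alpha^2\,\mathbb E\,\varphi(X_{k+d}).
\end{equation}

\begin{lemma}\label{energy}
Let $r=\sqrt{N/\alpha}$, where $N\ge N_0(\alpha,d)$, and let $T\ge1$. If
$p\in\cP_N$ and $g\in\cF_\alpha$ is orthogonal to $\cP_N$, then

(i) $E_\alpha(p;\C^d\setminus B_{r+T})\le C_\alpha T^{-2}\|p\|_\alpha^2$;

(ii) $E_\alpha(g;B_{r-T})\le C_\alpha T^{-2}\|g\|_\alpha^2$;

(iii) $E_\alpha(p;B_r)\ge\frac13\|p\|_\alpha^2$.
\end{lemma}

\begin{proof}
By \eqref{polar} and monotonicity, each statement reduces to a bound for
$X_{N+d}$. We have $\alpha(r+T)^2\ge N+2T\sqrt{\alpha N}$, and
$\alpha(r-T)^2\le N-T\sqrt{\alpha N}$ if $T\le r$. So (i) and (ii) follow
from Chebyshev's inequality. Item (iii) holds because
$\mathbb P(X_{N+d}\le N)\to1/2$.
\end{proof}

Next put
\[
 W_{\alpha,m}(z)=e^{-\alpha|z|^2}\sum_{|\nu|\le m}|e_\nu^\alpha(z)|^2
 =e^{-\alpha|z|^2}\sum_{k=0}^m\frac{(\alpha|z|^2)^k}{k!}
 =\mathbb P(X_{m+1}>\alpha|z|^2).
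\]
This function is at most $1$ and decreases in $|z|$. By the central limit
theorem, for each $T\ge0$ there is $c>0$ such that
\begin{equation}\label{W}
 W_{\alpha,m}\ge c\quad\text{on }B_{\sqrt{m/\alpha}+T}\quad\text{for large }m.
\end{equation}
In particular $k_n(z)\le e^{\pi|z|^2}$ everywhere, and for each fixed $L$
\begin{equation}\label{kin}
 k_n(z)\asymp e^{\pi|z|^2}\quad\text{on }B_{R_n+L}.
\end{equation}

From now on $n$ is large and $R=R_n$. For $d=1$ the polynomials behave like
$H^2$-functions outside the bulk. Put $G(z)=e^{n/2}(z/R)^n$, and for
$p\in\cP_n$ define the polynomial $\tilde p$ by $p(z)=G(z)\tilde p(R/z)$.

\begin{lemma}\label{hardy}
Let $d=1$.

(i) $R\|\tilde p\|_{H^2}^2\lesssim\|p\|^2$, and the two sides are
comparable if $\deg\tilde p\le\sqrt n$.

(ii) If $|z|>R+1$ and $\zeta=R/z$, then
$k_n(z)\asymp|G(z)|^2/\big(R(1-|\zeta|)\big)$.

(iii) For fixed $L$ we have $|G(z)|^2\asymp e^{\pi|z|^2}$ when
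$\big||z|-R\big|\le L$.
\end{lemma}

\begin{proof}
If $p=\sum c_ke_k^\pi$, then $\tilde p(\zeta)=\sum_{j=0}^n
c_{n-j}\sqrt{\omega_j}\,\zeta^j$, where
\[
 \omega_j=\frac{e^{-n}n^{n-j}}{(n-j)!}=\omega_0\prod_{i<j}(1-i/n).
\]
Stirling's formula gives $\omega_0\asymp1/R$. Moreover
$\omega_j\le\omega_0$ for all $j$, and $\omega_j\ge\omega_0/2$ for
$j\le\sqrt n$. This proves (i). It also proves (ii), because
$k_n(z)=|G(z)|^2\sum\omega_j|\zeta|^{2j}$ and $1-|\zeta|>1/(R+1)$. For (iii)
put $x=|z|^2/R^2=1+O(1/R)$. Then
$\pi|z|^2-\log|G|^2=n(x-1-\log x)=O(1)$.
\end{proof}

\section{From sampling sets to \mz\ inequalities}

\begin{tm}\label{cut}
Let $\Gamma\subseteq\C^d$ be sampling for $\cF^2$ and let $L\ge0$. There are
$A>0$ and $n_0$ such that, for all $n\ge n_0$, $w\in\C^d$ and $p\in\cP_n$,
\[
 A\|p\|^2\le\sum_{\lambda\in(\Gamma-w)\cap B_{R_n-L}}
 |p(\lambda)|^2e^{-\pi|\lambda|^2}.
\]
\end{tm}

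\begin{proof}
By (B) there is $\eps>0$ such that $\Gamma$ is sampling for $\cF_\alpha$
with $\alpha=\pi+\eps$. Let $a$ be its lower bound, which is shared by
$\Gamma-w$.

\emph{Tail estimate.} For $P\in\cP_N$, the points of $\Gamma-w$ outside
$B_{\sqrt{N/\alpha}+T}$ contribute at most $C(T-1)^{-2}\|P\|_\alpha^2$ to
the sampling sum, by \eqref{sub} and Lemma~\ref{energy}(i). So we can fix
$T$ such that, for large $N$ and all $w$,
\begin{equation}\label{base}
 \frac a2\|P\|_\alpha^2\le
 \sum_{\lambda\in(\Gamma-w)\cap B_{\sqrt{N/\alpha}+T}}
 |P(\lambda)|^2e^{-\alpha|\lambda|^2},\qquad P\in\cP_N .
\end{equation}

\emph{Moving the edge.} Let $N=\lfloor\alpha(R-L-T)^2\rfloor$ and $m=N-n$.
Then $\sqrt{N/\alpha}+T\le R-L$. Also $m=\eps R^2+O(R)$, so that
$\sqrt{m/\eps}=R+O(1)$. By \eqref{W}, the function $W=W_{\eps,m}$ is at
least some $c>0$ on $B_R$.

Apply \eqref{base} to $P=p\,e^\eps_\nu\in\cP_N$ and sum over $|\nu|\le m$.
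This gives
\[
 \frac a2\Big(\frac\alpha\pi\Big)^d\int|p|^2e^{-\pi|z|^2}W\,dm
 \le\sum_{\lambda\in(\Gamma-w)\cap B_{R-L}}
 |p(\lambda)|^2e^{-\pi|\lambda|^2}W(\lambda).
\]
On the right $W\le1$. The integral on the left is at least
$\frac c3\|p\|^2$ by Lemma~\ref{energy}(iii).
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{t1}(i) and of
(c)$\Rightarrow$(a) in Theorem~\ref{t2}]
In both cases the lower inequality follows from Theorem~\ref{cut} and
$k_n(z)\le e^{\pi|z|^2}$. The upper inequality is assumed in
Theorem~\ref{t2}. In Theorem~\ref{t1} it follows from \eqref{sub} and
\eqref{kin}.
\end{proof}

We shall also need a version of Theorem~\ref{cut} for half-spaces.

\begin{lemma}\label{half}
Let $\Gamma$ be sampling for $\cF^2$ and let $H\subseteq\C^d$ be an open real
half-space. If $f\in\cF^\infty$ vanishes on $\Gamma\cap H$, then $f=0$.
\end{lemma}

\begin{proof}
Write $H=\{\re\ell>0\}$ with $\ell$ complex affine. Choose $\eps>0$ such that
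$\Gamma$ is sampling for $\cF_{\pi+\eps}$. For $b>0$ the function
$fe^{b\ell}$ lies in $\cF_{\pi+\eps}$, and
\[
 \|fe^{b\ell}\|_{\pi+\eps}^2\le
 C\sum_{\gamma\in\Gamma\setminus H}|f(\gamma)|^2e^{-(\pi+\eps)|\gamma|^2}
 \le C'\sum_{\gamma\in\Gamma}e^{-\eps|\gamma|^2}<\infty .
\]
The bound does not depend on $b$. Letting $b\to\infty$ shows that $f=0$ on
$H$.
\end{proof}

\section{From \mz\ inequalities to sampling sets}

We begin with the consequences of the upper inequality.

\begin{lemma}\label{bessel}
Let $(\Lambda_n)$ be a Bessel family in $\C^d$ with bound $B$, and let
$\Lambda_n^{\rm out}=\Lambda_n\setminus B_R$.

(i) For fixed $L$, the sets $\Lambda_n\cap B_{R+L}$ are uniformly relatively
separated.

(ii) If $0\le j\le n$ and $p\in\cP_{n-j}$, then
\[
 \sum_{\lambda\in\Lambda_n^{\rm out}}\frac{|p(\lambda)|^2}{k_n(\lambda)}
 \le Be^de^{-j(j-1)/(2n)}\|p\|^2 .
\]

(iii) $\sum_{\lambda\in\Lambda_n^{\rm out}}(1-R^2/|\lambda|^2)\lesssim n^{d-1}$.
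\end{lemma}

\begin{proof}
(i) Let $z\in B_{R+L}$, and let $p$ be the normalized reproducing kernel of
$\cP_n$ at $z$. By \eqref{kin} and the Lipschitz estimate,
$|p(x)|^2e^{-\pi|x|^2}\ge c$ on $B(z,\delta)$, where $c,\delta>0$ do not
depend on $z$ or $n$. Hence $\#(\Lambda_n\cap B(z,\delta))\le B/c$.

(ii) We have $|z|^{2j}=\sum_{|\nu|=j}\frac{j!}{\nu!}|z^\nu|^2$, and each
$z^\nu p$ lies in $\cP_n$. Since $|\lambda|>R$ on $\Lambda_n^{\rm out}$, the
upper inequality bounds the sum in (ii) by
$BR^{-2j}\int|z|^{2j}|p|^2e^{-\pi|z|^2}dm$. By \eqref{polar} this is at most
\[
 Bn^{-j}\,\mathbb E\big(X_{n-j+d}^j\big)\|p\|^2
 =B\prod_{i=0}^{j-1}\Big(1+\frac{d-1-i}n\Big)\|p\|^2 .
\]
Now use $1+x\le e^x$.

(iii) Let $x=\pi|\lambda|^2>n$. Then
$\sum_{|\nu|=n}|e_\nu^\pi(\lambda)|^2=x^n/n!$ and
$k_n(\lambda)\le\frac{x^n}{n!}(1-n/x)^{-1}$. Add the upper inequalities for
the $\binom{n+d-1}{d-1}$ monomials $e_\nu^\pi$ of degree $n$.
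\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Two implications remain.

(a)$\Rightarrow$(b). Let $\Gamma$ be the weak limit of $\Lambda_{n_j}-z_j$.
Write $n=n_j$ and $s=R-|z_j|$, so that $s\to\infty$. Then $\Gamma$ is also
the weak limit of $S_j=(\Lambda_n\cap B_R)-z_j$. By Lemma~\ref{bessel}(i),
these sets have at most $K$ points in each unit ball. So $\Gamma$ is
relatively separated, and \eqref{sub} gives the upper sampling inequality.

Fix $f\in\cF^2$ and let $f_j$ be its shift by $z_j$. Put
$m=\lceil\pi(R-s/2)^2\rceil$, $p_j=\Pi_mf_j$ and $g_j=f_j-p_j$. Split the
integral $\|g_j\|^2=\langle f_j,g_j\rangle$ at $|z|=R-3s/4$.
Lemma~\ref{energy}(ii) and the Cauchy-Schwarz inequality give
\[
 \|g_j\|\le Cs^{-1}\|f\|+E_\pi(f;\C^d\setminus B_{s/4})^{1/2}\to0 .
\]
Further $n-m\ge\frac34\pi Rs-1$, so $(n-m)^2/n\to\infty$. By
Lemma~\ref{bessel}(ii), the contribution of $\Lambda_n^{\rm out}$ to
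\eqref{mz} for $p_j$ tends to $0$. Using \eqref{kin}, and \eqref{sub} for
$g_j$, we obtain
\[
 A\|f\|^2\le C\limsup_j\sum_{\lambda\in S_j}|f(\lambda)|^2e^{-\pi|\lambda|^2}
 \le CK\sum_{\gamma\in\Gamma}|f(\gamma)|^2e^{-\pi|\gamma|^2}.
\]
For the last step, note that the tails of the sums over $S_j$ are uniformly
small by \eqref{sub}, and that at most $K$ points of $S_j$ approach each
$\gamma$.

(b)$\Rightarrow$(c). The lattice $\cL=\frac12(\mathbb Z+i\mathbb Z)^d$ is
sampling, by (A) applied in each variable. Put $w_n=(4^n,0,\dots,0)$ and
$Q_n=B(w_n,R_n)$, and define
\[
 \Gamma=\bigcup_{n\ge n_0}\big((w_n+\Lambda_n)\cap Q_n\big)\ \cup\
 \Big(\cL\setminus\bigcup_{n\ge n_0}Q_n\Big).
\]
The balls $Q_n$ are disjoint, so the identity in (c) holds. By
Lemma~\ref{bessel}(i), $\Gamma$ is relatively separated. In view of (C), it
suffices to show that each weak limit $\Gamma'$ of translates $\Gamma-z_j$
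is a set of uniqueness for $\cF^\infty$.

Let $\sigma_j=\min_n(|z_j-w_n|-R_n)$, with the minimum attained at $n_j$.
Passing to a subsequence, we may assume that $\sigma_j$ has a limit in
$[-\infty,\infty]$ and that $z_j$ converges modulo $\cL$ to some $v$. If
$\sigma_j\to-\infty$, then $\Gamma'$ is a bulk limit. It is therefore
sampling, and Lemma~\ref{half} applies.

Otherwise, after passing to a further subsequence, there is an open
half-space $H$ such that, for each $x\in H$, the ball $B(z_j+x,1)$ misses
all $Q_n$ when $j$ is large. Indeed:
\begin{itemize}
\item If $\sigma_j\to+\infty$, any $H$ will do.
\item If $\sigma_j$ and $n_j$ are bounded, then $z_j$ is bounded, and we use
that all $Q_n$ lie in the half-space where the first coordinate has positive
real part.
\item If $|\sigma_j|\le C$ and $n_j\to\infty$, let $u$ be the limit of
$(z_j-w_{n_j})/|z_j-w_{n_j}|$ and take $H=\{\re(x\cdot\bar u)>C+1\}$. Here
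the distance from $z_j$ to the other balls tends to infinity.
\end{itemize}
Thus $\Gamma'\supseteq(\cL-v)\cap H$, and Lemma~\ref{half} applies to
$\cL-v$.
\end{proof}

\begin{proof}[Proof of the necessity statements in Theorem~\ref{t1}]
Assume first that $\Gamma$ is relatively dense and that $(\Lambda_n)$ is a
Bessel family. Let $t=\min(\rho_n-R,R)$. If $t$ exceeds a constant depending
on $\Gamma$, then the shell $R+t/2<|z|\le R+t$ contains at least
$ctR^{2d-1}$ points of $\Lambda_n$. Each of them contributes at least
$t/(3R)$ to the sum in Lemma~\ref{bessel}(iii). Hence $t^2\lesssim1$, and
$\rho_n-R_n$ is bounded above. This settles necessity in (ii).

Now let $(\Lambda_n)$ be a \mz\ family. If $R_n-\rho_n\to\infty$ along a
subsequence, then points with $|z_n|=(R_n+\rho_n)/2$ yield the empty set as
a bulk limit, contrary to Theorem~\ref{t2}. So $\rho_n-R_n$ is bounded below.
Taking $z_n=0$, we see that $\Gamma$ is a bulk limit, hence sampling. In
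particular it is relatively dense, and the first paragraph applies.
\end{proof}

\begin{prop}\label{carl}
For $d=1$, the family $(\Lambda_n)$ is a Bessel family if and only if it
satisfies condition (i) of Theorem~\ref{t3}.
\end{prop}

\begin{proof}
The points in $B_{R+1}$ are handled by \eqref{sub}, \eqref{kin} and
Lemma~\ref{bessel}(i). For the others, Lemma~\ref{hardy}(ii) gives
\begin{equation}\label{outer}
 \sum_{\lambda\in\Lambda_n\setminus B_{R+1}}\frac{|p(\lambda)|^2}{k_n(\lambda)}
 \asymp R\sum_{\zeta\in Z_n}(1-|\zeta|)|\tilde p(\zeta)|^2 .
\end{equation}
If $\Carl(Z_n)$ is bounded, this is $\lesssim\|p\|^2$ by (D) and
Lemma~\ref{hardy}(i).

Conversely, let $|\xi|=1$ and $1/(R+1)\le h\le1$. Put
$N=\lfloor1/h\rfloor\le\sqrt n$ and choose
$\tilde p(\zeta)=\sum_{j<N}(\bar\xi\zeta)^j$. Then $\|p\|^2\asymp RN$, and
$|\tilde p|\ge N/2$ on the part of $B(\xi,h)$ inside the unit disc. The upper
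inequality and \eqref{outer} give
$\sum_{Z_n\cap B(\xi,h)}(1-|\zeta|)\lesssim1/N\le2h$. For $h<1/(R+1)$ this
sum is empty. For $h>1$ use $\tilde p=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
By Proposition~\ref{carl} we may assume that $(\Lambda_n)$ is a Bessel
family. If it is a \mz\ family, take $\Gamma$ and $w_n$ from
Theorem~\ref{t2}(c). By (A), $\Gamma$ has a separated subset $\Gamma'$ with
$D^-(\Gamma')>1$. The sets $\Lambda_n'=(\Gamma'-w_n)\cap B_{R_n}$ then
satisfy (ii).

Conversely, assume (ii). There are $r,\eta>0$ such that, for large $n$, each
disc of radius $r$ in $B_{R_n}$ contains at least $(1+\eta)\pi r^2$ points of
$\Lambda'_n$. A bulk limit of $(\Lambda_n)$ is relatively separated and
contains a bulk limit $\Gamma'$ of $(\Lambda_n')$. By uniform separation,
$\Gamma'$ is separated and has at least $(1+\eta)\pi r^2$ points in each
closed disc of radius $r$. Averaging over the centres gives
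$D^-(\Gamma')\ge1+\eta$. Now (A) and Theorem~\ref{t2} finish the proof.
\end{proof}

\section{Uniform interpolating families}

For sections of an interpolating set we reverse the argument of
Theorem~\ref{cut}.

\begin{proof}[Proof of sufficiency in Theorem~\ref{t1}(ii)]
Let $\rho_n\le R+L$ with $L\ge0$. The Bessel bound follows from \eqref{sub}
and \eqref{kin}. By (B), $\Gamma$ is interpolating for $\cF_\alpha$ with
$\alpha=\pi-\eps$, for some $\eps\in(0,\pi)$.

\emph{Tail estimate.} Consider data $c$ on a set
$S\subseteq\Gamma\cap B_{\sqrt{N/\alpha}-T}$, with norm
$\|c\|^2=\sum_S|c_\gamma|^2e^{-\alpha|\gamma|^2}$. Interpolate them by $f$
with $\|f\|_\alpha\le M\|c\|$, and let $g=f-\Pi_Nf$. By \eqref{sub} and
Lemma~\ref{energy}(ii), the values of $g$ on $S$ have norm at most
$CM(T-1)^{-1}\|c\|$. Fix $T$ so that this is at most $\|c\|/2$. Repeat the
procedure with the error as new data and sum the geometric series. For large
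$N$ we obtain $P\in\cP_N$ with $P|_S=c$ and $\|P\|_\alpha\le2M\|c\|$.

\emph{Moving the edge.} Let $N=\lceil\alpha(R+L+T)^2\rceil$, so that the
above applies to $S=\Lambda_n$. Then $m=n-N=\eps R^2+O(R)$. By \eqref{W},
$W=W_{\eps,m}$ is bounded below on $B_{R+L}$. Given data $c$ on $\Lambda_n$,
choose for each $|\nu|\le m$ a polynomial $P_\nu\in\cP_N$ as above with
\[
 P_\nu(\lambda)=c_\lambda\,
 \frac{\overline{e_\nu^\eps(\lambda)}}{e^{\eps|\lambda|^2}W(\lambda)},
 \qquad\lambda\in\Lambda_n .
\]
Then $p=\sum_\nu P_\nu e_\nu^\eps$ lies in $\cP_n$, and
$p(\lambda)=c_\lambda$. The Cauchy-Schwarz inequality gives
$|p|^2\le e^{\eps|z|^2}\sum_\nu|P_\nu|^2$. Therefore
\[
 \|p\|^2\lesssim\sum_\nu\|P_\nu\|_\alpha^2
 \lesssim\sum_{\lambda\in\Lambda_n}
 \frac{|c_\lambda|^2e^{-\pi|\lambda|^2}}{W(\lambda)}
 \lesssim\sum_{\lambda\in\Lambda_n}\frac{|c_\lambda|^2}{k_n(\lambda)}.
 \qedhere
\]
\end{proof}

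In the rest of this section $d=1$.

\begin{proof}[Proof of necessity in Theorem~\ref{t4}]
(ii) Given data $b_\zeta$ on $Z_n$, interpolate the values
$G(\lambda)b_{R/\lambda}$ outside $B_{R+1}$, and $0$ at the other points, by
$p\in\cP_n$. Then $\tilde p=b$ on $Z_n$, and Lemma~\ref{hardy} gives
$\|\tilde p\|_{H^2}^2\lesssim\sum(1-|\zeta|)|b_\zeta|^2$. Now apply (D).

(i) If $\lambda\in\Lambda_n\cap B_{R+1}$, there is $p$ with
$\|p\|\lesssim1$ and $|p(\lambda)|=e^{\pi|\lambda|^2/2}$ that vanishes at the
other points. The Lipschitz estimate separates $\lambda$ from them. If
$\lambda\ne\mu$ both lie outside $B_{R+1}$, then
$|\lambda-\mu|\ge R|R/\lambda-R/\mu|\ge\sep(Z_n)R/(R+1)$.

(iii) Let $\kappa_\lambda$ be the normalized reproducing kernels of $\cF^2$,
and let $S_n=\Lambda_n\cap B_{R_n}$. By \eqref{kin}, the sets $S_n$ are
interpolating for $\cF^2$ with a uniform constant. So the Gram matrices of
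$(\kappa_\lambda)_{\lambda\in S_n}$ are bounded below by some $a>0$. This
bound is unchanged when $S_n$ is translated.

The sets $S_n$ are finite and
$|\langle\kappa_\lambda,\kappa_\mu\rangle|=e^{-\pi|\lambda-\mu|^2/2}$. Hence we
can choose $w_n$ inductively so that $\Gamma=\bigcup_{n\ge n_0}(w_n+S_n)$ is
separated and the off-diagonal blocks of its Gram matrix have total
Hilbert-Schmidt norm at most $a/2$. Then $(\kappa_\gamma)_{\gamma\in\Gamma}$ is
a Riesz sequence, that is, $\Gamma$ is interpolating. By (A),
$D^+(\Lambda_\bullet)\le D^+(\Gamma)<1$.
\end{proof}

This proof did not use the Bessel bound. By Proposition~\ref{carl}, that
bound is therefore automatic in the definition of a uniform interpolating
family when $d=1$.

For sufficiency we need condition (ii) with respect to smaller circles. Put
$\Lambda_n^s=\{\lambda\in\Lambda_n:|\lambda|>R-s\}$.

\begin{lemma}\label{circle}
Assume (i) and (ii) of Theorem~\ref{t4}, and fix $s\ge0$.

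(i) If $|\xi|=1$ and $h\ge1/R$, then at most $C_sRh$ points
$\lambda\in\Lambda_n^s$ satisfy $|R/\lambda-\xi|\le h$.

(ii) For fixed $t\ge s+1$, the sets $\{(R-t)/\lambda:\lambda\in\Lambda_n^s\}$
have $\Carl$ bounded and $\sep$ bounded away from $0$, uniformly in $n$.
\end{lemma}

\begin{proof}
Call $\lambda\in\Lambda_n^s$ far if $|\lambda|>R+1$, and near otherwise.

(i) Far points have $1-R/|\lambda|>1/(R+1)$, so at most $\Carl(Z_n)(R+1)h$ of
them are counted. The near points that are counted are separated, and they
lie in the intersection of $B(R\bar\xi,2Rh)$ with an annulus of width $s+1$.

(ii) Let $\zeta_\lambda=(R-t)/\lambda$. Then $1-|\zeta_\lambda|\ge1/R$ and
$|\zeta_\lambda-R/\lambda|\le2t/R$. Moreover
\[
 1-|\zeta_\lambda|\lesssim1-R/|\lambda|\quad(\lambda\text{ far}),\qquad
 1-|\zeta_\lambda|\lesssim1/R\quad(\lambda\text{ near}).
\]
If $|\zeta_\lambda-\xi|\le h$, then $h\ge1/R$ and
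$|R/\lambda-\xi|\le(1+2t)h$. So the bound on $\Carl$ follows from that on
$\Carl(Z_n)$ for the far points, and from (i) for the near points.

Two far points are separated as required because $\sep(Z_n)\gtrsim1$. If
$\mu$ is near and $\lambda\ne\mu$, then $|\lambda|\lesssim R|\lambda-\mu|$, and so
$|\zeta_\lambda-\zeta_\mu|\gtrsim|\lambda-\mu|/|\lambda|\gtrsim1/R$. Both
$1-|\zeta_\mu|$ and $1-|\zeta_\lambda|$ are at most
$C/R+|\zeta_\lambda-\zeta_\mu|\lesssim|\zeta_\lambda-\zeta_\mu|$.
\end{proof}

Let $\psi(z)=\pi|z|^2$ on $B_R$ and $\psi=\log|G|^2$ outside $B_R$. This
function is $C^1$, and $\Delta\psi=4\pi\mathbf 1_{B_R}$.

\begin{lemma}\label{weight}
Assume (i)--(iii) of Theorem~\ref{t4}, and let $\delta\in(0,1]$ be a
separation constant. There are constants $L,\eta,C>0$ and, for large $n$,
subharmonic functions $\Phi$ with the following properties, where
$\rho=R-L$.

(a) $\Delta\Phi\ge\omega$, where $\omega>0$ is continuous and $\omega\ge\eta$
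on $B_\rho$.

(b) $\Phi\le\psi+\log(1+|z|^2/R^2)+C$ on $\C$.

(c) $\Phi(z)\ge\pi|z|^2-C$ if $z\in B_\rho$ and
$\operatorname{dist}(z,\Lambda_n)\ge\delta/4$.

(d) $e^{-\Phi}$ is not integrable near any point of $\Lambda_n$.
\end{lemma}

\begin{proof}
Choose $r\ge1$ and $\eta>0$ such that, for large $n$, each disc of radius $r$
in $B_R$ contains at most $(1-2\eta)\pi r^2$ points of $\Lambda_n$. Let
$J=\Lambda_n^{2r}$ and $I=\Lambda_n\setminus J$. We shall fix $L\ge4r$ below.

\emph{The points of $I$.} For $\lambda\in I$ put
\[
 v_\lambda(z)=\log|z-\lambda|^2-\frac1{\pi r^2}\int_{B(\lambda,r)}\log|z-x|^2\,dm(x).
\]
This function vanishes outside $B(\lambda,r)$, and inside it satisfies
$\log(|z-\lambda|^2/r^2)\le v_\lambda\le0$. We have
$\Delta\sum_Iv_\lambda\ge-4\pi\sigma_I$, where
$\sigma_I(z)=\#(I\cap B(z,r))/(\pi r^2)$. If $\sigma_I(z)\ne0$, then
$B(z,r)\subseteq B_R$. Hence $\sigma_I\le(1-2\eta)\mathbf 1_{B_R}$.

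\emph{The points of $J$.} For $\lambda\in J$ put $a_\lambda=\rho/\bar\lambda$, so
that $\rho a_\lambda$ is the reflection of $\lambda$ in the circle $|z|=\rho$.
Its distance to that circle is $h_\lambda=\rho(1-|a_\lambda|)$, and
$h_\lambda\ge L/4$ once $R\ge2L$. Let
$D_\lambda=B(\rho a_\lambda,h_\lambda/2)\subseteq B_\rho$ and
\[
 u_\lambda(z)=\log|1-z/\lambda|^2
 -\frac1{m(D_\lambda)}\int_{D_\lambda}\log\frac{|z-x|^2}{\rho^2}\,dm(x).
\]
Then $\Delta\sum_Ju_\lambda\ge-4\pi\sigma_J$, where
$\sigma_J=\sum_J\mathbf 1_{D_\lambda}/m(D_\lambda)$.

To bound $\sigma_J(z)$, write $z=|z|\xi$ with $|\xi|=1$, and put $h=\rho-|z|$.
If $z\in D_\lambda$, then $h_\lambda/2\le h\le3h_\lambda/2$. Thus $h\ge L/8$ and
$|\rho a_\lambda-\rho\xi|\le2h$, and consequently
\[
 |R/\bar\lambda-\xi|\le\frac{2h}\rho+\frac L{|\lambda|}\le\frac{20h}R .
\]
By Lemma~\ref{circle}(i), at most $20C_{2r}h$ discs $D_\lambda$ contain $z$, and
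each has area at least $\pi h^2/9$. So $\sigma_J\le C'/L$, with $C'$
independent of $L$. Fix $L$ so large that $\sigma_J\le\eta\mathbf 1_{B_\rho}$.

Next we estimate $u_\lambda$. Write $w=z/\rho$, $a=a_\lambda$ and $t=1-|a|$.
Outside $D_\lambda$,
\[
 u_\lambda=\log\frac{|1-\bar aw|^2}{|w-a|^2}
 =\log\Big(1+\frac{(1-|w|^2)(1-|a|^2)}{|w-a|^2}\Big).
\]
So $u_\lambda\le0$ for $|z|\ge\rho$. We claim that
\begin{equation}\label{ub}
 0\le u_\lambda(z)\le C\,\frac{(1-|w|^2)(1-|a|^2)}{|1-\bar aw|^2},
 \qquad|z|<\rho .
\end{equation}
Outside $D_\lambda$ this holds because
$|1-\bar aw|\le2t+|w-a|\le5|w-a|$. On $D_\lambda$ we have
$t\le|1-\bar aw|\le5t/2$, and the mean value in the definition of $u_\lambda$
lies between $\log(t^2/4)-1$ and $\log(t^2/4)$. Hence
$0\le u_\lambda\le1+\log25$ there, while the fraction in \eqref{ub} is at least
$2/25$. This proves the claim.

By Lemma~\ref{circle}(ii), $\Carl(\{a_\lambda\})$ is bounded. Apply (D) to the
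unit vector $q(\zeta)=(1-|w|^2)^{1/2}/(1-\bar w\zeta)$ of $H^2$. Together with
\eqref{ub} this gives $0\le\sum_Ju_\lambda\le C$ on $B_\rho$.

\emph{The weight.} Define
\[
 \Phi=\psi+\log(1+|z|^2/R^2)+\sum_Iv_\lambda+\sum_Ju_\lambda .
\]
Then $\Delta\Phi\ge4\pi\eta\mathbf 1_{B_R}+\Delta\log(1+|z|^2/R^2)$, which gives
(a). The bounds on $v_\lambda$ and $u_\lambda$ give (b). They also give (c),
since only a bounded number of the $v_\lambda$ are nonzero at any point.
Finally $\Phi=\log|z-\lambda|^2+O(1)$ near each $\lambda\in\Lambda_n$, which
gives (d).
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{t4}]
The Bessel bound follows from Proposition~\ref{carl}. Take $\delta$, $L$, $\rho$
and $\Phi$ from Lemma~\ref{weight}, and let
$\sum|c_\lambda|^2/k_n(\lambda)=1$.

\emph{Interpolation near the edge and outside.} Let
$S=\{\lambda\in\Lambda_n:|\lambda|>\rho-1\}$, $\rho_0=\rho-3$ and
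$\zeta_\lambda=\rho_0/\lambda$. For $\lambda\in S$ we have
\[
 k_n(\lambda)\asymp\frac{|G(\lambda)|^2}{R(1-|\zeta_\lambda|)} .
\]
This follows from Lemma~\ref{hardy}(ii) if $|\lambda|>R+1$, and otherwise from
\eqref{kin} and Lemma~\ref{hardy}(iii). By Lemma~\ref{circle}(ii) and (D),
there is $q\in H^2$ with $q(\zeta_\lambda)=c_\lambda/G(\lambda)$ for
$\lambda\in S$ and $\|q\|_{H^2}^2\lesssim1/R$.

The function $g(z)=G(z)q(\rho_0/z)$ is holomorphic for $|z|>\rho_0$, is
$O(|z|^n)$ at infinity, and takes the values $c_\lambda$ on $S$. By
Lemma~\ref{hardy}(iii) and integration over circles,
\[
 \int_{\rho_0<|z|<R}|g|^2e^{-\pi|z|^2}\,dm\lesssim R\|q\|_{H^2}^2\lesssim1 .
\]

\emph{A smooth interpolant.} For $\lambda\in\Lambda_n\setminus S$ let
$f_\lambda(z)=c_\lambda e^{\pi(z-\lambda)\bar\lambda}$. Then
$|f_\lambda|^2e^{-\pi|z|^2}\le|c_\lambda|^2/k_n(\lambda)$. Choose smooth cutoffs
with values in $[0,1]$ and uniformly bounded gradients as follows. The
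function $\chi$ vanishes for $|z|\le\rho_0+\frac12$ and equals $1$ for
$|z|\ge\rho-2$. The function $\chi_\lambda$ equals $1$ on
$B(\lambda,\delta/4)$ and is supported in $B(\lambda,\delta/3)$. Put
\[
 F=\chi g+\sum_{\lambda\in\Lambda_n\setminus S}\chi_\lambda\,(f_\lambda-\chi g).
\]
On $B(\lambda,\delta/4)$ we have $F=g$ if $\lambda\in S$, and $F=f_\lambda$ if
$\lambda\notin S$. So $F(\lambda)=c_\lambda$ on $\Lambda_n$, and $\bar\partial F$
is supported in the set described in Lemma~\ref{weight}(c). The preceding
estimates give
\[
 \int_{B_R}\big(|F|^2+|\bar\partial F|^2\big)e^{-\pi|z|^2}\,dm\lesssim1 .
\]

\emph{Correction.} By (E) and Lemma~\ref{weight}(a),(c), there is $u$ with
$\bar\partial u=\bar\partial F$ and $\int|u|^2e^{-\Phi}\lesssim1$. The function
$p=F-u$ is entire. Near each $\lambda\in\Lambda_n$ the function $u$ is
holomorphic, so $u(\lambda)=0$ by (d). Thus $p(\lambda)=c_\lambda$.

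For $|z|>R$ the function $u$ is holomorphic, and (b) gives
$\int_{|z|>R}|u|^2|z|^{-2n-2}\,dm<\infty$. Its Laurent series therefore has no
terms of degree $\ge n$. Hence $p=O(|z|^n)$ and $p\in\cP_n$. Finally,
Lemma~\ref{energy}(iii) and (b) give
\[
 \|p\|^2\le3\int_{B_R}|F-u|^2e^{-\pi|z|^2}\,dm\lesssim1 .\qedhere
\]
\end{proof}

\section{Cardinality and Gabor frames for Hermite subspaces}

It is shown in \cite{GOC} that for $d=1$ no \mz\ family has exactly $n+1$
points in its $n$-th set, and that $(1+\eps)(n+1)$ points suffice. We can now
exclude $n+o(n)$ points as well.

\begin{cor}
Let $d=1$. Every \mz\ family satisfies $\liminf\#\Lambda_n/n>1$. Every uniform
interpolating family satisfies $\limsup\#\Lambda_n/n<1$.
\end{cor}

\begin{proof}
In the first case, $\Lambda_n\cap B_{R_n}$ is a translate of the intersection
of a fixed sampling set with a disc of area $n$, by Theorem~\ref{t2}(c). In the
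second case, a translate of $\Lambda_n\cap B_{R_n}$ is contained in such a
section of a fixed interpolating set, by the proof of necessity in
Theorem~\ref{t4}. Only $O(\sqrt n)$ further points occur, by
Lemma~\ref{circle}(i) with $s=0$ and $h=2$. Now apply (A).
\end{proof}

For $\gamma=(x,\xi)\in\mathbb R^{2d}$ let
$\phi_\gamma(t)=2^{d/4}e^{2\pi i\xi\cdot t}e^{-\pi|t-x|^2}$. Let
$V_n\subseteq L^2(\mathbb R^d)$ be spanned by the Hermite functions of total
degree at most $n$.

\begin{cor}
Let $\Gamma\subseteq\mathbb R^{2d}$, $\tau\in\mathbb R$, and
$\Gamma_n=\{\gamma\in\Gamma:\pi|\gamma|^2\le n+\tau\sqrt n\}$. If
$(\phi_\gamma)_{\gamma\in\Gamma}$ is a frame for $L^2(\mathbb R^d)$, then the
orthogonal projections of $(\phi_\gamma)_{\gamma\in\Gamma_n}$ onto $V_n$ form a
frame for $V_n$. If it is a Riesz sequence, they form a Riesz sequence. In both
cases the bounds are independent of $n$ for large $n$.
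\end{cor}

\begin{proof}
The Bargmann transform is unitary from $L^2(\mathbb R^d)$ onto $\cF^2$. It maps
$V_n$ onto $\cP_n$, and it maps $\phi_\gamma$ to a unimodular multiple of the
normalized reproducing kernel at $x-i\xi$ \cite{Fol}. So the statement follows
from Theorem~\ref{t1} and \eqref{kin}.
\end{proof}

\end{document}
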